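\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title[A short proof of box-ball duality]{A short proof of the duality between box-ball systems with exchanged capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Croydon and Sasada that the box-ball system with box capacity $J$ and carrier capacity $K$, started from a two-sided infinite configuration, is dual to the system with the two capacities exchanged. The original proof classifies the carriers of all configurations in four regimes of $(J,K)$. We replace this classification, and the path encodings used to obtain it, by two monotonicity observations and the pigeonhole principle. The argument covers all finite and infinite capacities, and includes the uniqueness and reversibility statements needed to define the dynamics. With Poincar\'e recurrence in place of the pigeonhole principle, it also yields the duality between invariance and stationarity for random configurations.
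\end{abstract}

\maketitle

\section{Introduction}

Takahashi and Matsukidaira \cite{TM} generalised the soliton cellular automaton of \cite{TS} to a box-ball system, denoted BBS($J$,$K$), in which a box holds at most $J$ balls and a carrier holds at most $K$. Here $J,K\in\N\cup\{\infty\}$. A configuration is an element $\eta$ of $\cC_{J,K}:=\{0,\dots,J\}^\Z$, where $\{0,\dots,\infty\}$ means the non-negative integers. In one time step the carrier visits the boxes from left to right. If it brings $b$ balls to a box containing $a$, then the contents of the box and the carrier become
\begin{equation}\label{fdef}
F_{J,K}(a,b):=(a+p-q,\:b-p+q),\qquad p=\min\{b,J-a\},\quad q=\min\{a,K-b\}.
\end{equation}
Accordingly, $Y\in\{0,\dots,K\}^\Z$ is called a \emph{carrier} for $\eta$, and is said to \emph{take $\eta$ to $\eta'$}, if
\begin{equation}\label{carrier}
F_{J,K}(\eta_n,Y_{n-1})=(\eta'_n,Y_n),\qquad\forall n\in\Z.
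\end{equation}

A configuration may have many carriers, or none. For BBS($1$,$\infty$), the problem of selecting one was treated in \cite{CKST} by means of Pitman's transformation. For general capacities, Croydon and Sasada \cite[Definition 2.2]{CS} made the following choice. Call a pair $(a,b)$ \emph{passive} if
\[J\neq K\qquad\mbox{and}\qquad\min\{J,K\}\leq a+b\leq\max\{J,K\},\]
and \emph{active} otherwise. A carrier $Y$ for $\eta$ is passive or active at the site $n$ according as $(\eta_n,Y_{n-1})$ is, and it is \emph{canonical} if its active sites are unbounded below. Let $\cC^{can}_{J,K}$ be the set of configurations that have a canonical carrier. We prove in Lemma \ref{unique} that this carrier is unique. It is denoted by $W$, and the configuration to which it takes $\eta$ by $T\eta=T_{J,K}\eta$. To go backwards in time, put $(R\eta)_n:=\eta_{1-n}$ and $T^{-1}:=RTR$, and let
\[\cC^{rev}_{J,K}:=\left\{\eta:\:\eta,R\eta\in\cC^{can}_{J,K}\right\},\qquad
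\cC^{inv}_{J,K}:=\left\{\eta:\:T^t\eta\in\cC^{rev}_{J,K},\:\forall t\in\Z\right\},\]
where negative powers of $T$ are iterates of $RTR$. For $\eta\in\cC^{inv}_{J,K}$, write $T^tW$ for the canonical carrier of $T^t\eta$. The duality map sends $\eta$ to its current across the origin,
\[\cD_{J,K}(\eta):=\left((T^tW)_0\right)_{t\in\Z}\in\cC_{K,J}.\]
Finally, let $\theta$ be the shift, $(\theta x)_n:=x_{n+1}$. Our purpose is to give a short, self-contained proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{CS}}]\label{main}
Let $J,K\in\N\cup\{\infty\}$.\\
(a) Suppose that $J\geq K$ or $J<K<\infty$, and let $\eta\in\cC^{inv}_{J,K}$. Then $\cD_{J,K}(\eta)\in\cC^{inv}_{K,J}$, and, for every $n\in\Z$, the canonical BBS($K$,$J$) carrier of $((T^tW)_n)_{t\in\Z}$ is $((T^{t+1}\eta)_{n+1})_{t\in\Z}$.\\
(b) Put $\tilde{\cC}^{inv}_{J,K}:=\cD_{K,J}(\cC^{inv}_{K,J})$ if $J<K=\infty$, and $\tilde{\cC}^{inv}_{J,K}:=\cC^{inv}_{J,K}$ in all other cases. Then $\cD_{J,K}$ maps $\tilde{\cC}^{inv}_{J,K}$ bijectively onto $\tilde{\cC}^{inv}_{K,J}$, and its inverse is $\theta^{-1}\circ\cD_{K,J}\circ\theta^{-1}$.
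\end{thm}

\begin{rem}
Part (a) is false for $J<K=\infty$, see \cite[Example 2.22]{CS}. In our proof, this is the case in which the pigeonhole principle is unavailable, because the current may take infinitely many values.
\end{rem}

The local rule is symmetric under exchanging box and carrier, so the content of the theorem is that the dual carriers are canonical. We keep the outline of \cite{CS}: a non-canonical carrier forces a whole quadrant of space-time to be passive, and for a dual carrier such a quadrant would contain half of a row of the original evolution. The work lies in the uniqueness of the canonical carrier and in the existence of this quadrant \cite[Lemmas 2.3 and 2.4]{CS}. In \cite{CS} these are proved separately for $J>K$, $J=K$, $J<K=\infty$ and $J<K<\infty$, after determining which configurations have a carrier, a unique carrier, or a canonical one. That takes more than a dozen auxiliary lemmas and propositions, involving a stratification of configurations by their tail behaviour when $J>K$, and path encodings and Pitman-type transformations when $J<K$.

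We need no description of $\cC^{can}_{J,K}$, and use three observations instead. First, two carriers for one configuration never move apart, and they move closer at active sites. Second, if $K<\infty$ and $Y$ is passive on a half-line, then $K-Y$ is a passive carrier there for the next configuration; if $K=\infty$, the sum of the two successive carriers is monotone there. Third, within a passive region, two sites an even distance apart that look the same at one time look the same at the next. Hence activity can advance into such a region only at a site that was initially the first of its kind, and when $J<\infty$ there are only finitely many kinds.

We know of no proof of Theorem \ref{main} other than the original one, but several ideas below have precedents. Showing uniqueness by letting a recursion forget its starting point goes back at least to Loynes \cite{L}, and in \cite{KN} this property is used to define two-sided dynamics for Mealy automata, including BBS($1$,$2$). Space-time solutions are the basic objects of \cite{CST}, where the initial value problem is solved by path encodings, and of \cite{CSdb}, where their half-turn symmetry is also used. Complementing a carrier is part of the empty box-ball duality of \cite{CS}, and a similar symmetry appears for critical configurations in \cite{CKST}. The closest antecedent of our third observation is the choice in \cite{CS}, for $J<K$, of a point to the left of which the running extrema of the path encoding are constant.

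The same observation gives the probabilistic form of the duality, which for BBS($1$,$\infty$) originates in \cite{CKST}.

\begin{thm}[{\cite[Theorem 1.2]{CS}}]\label{prob}
Let $J,K\in\N\cup\{\infty\}$, and let $\eta$ be a random element of $\cC_{J,K}$.\\
(a) If $\eta\in\cC^{rev}_{J,K}$ a.s.\ and its law is $T$-invariant, then $\eta\in\tilde{\cC}^{inv}_{J,K}$ a.s.\\
(b) If $\eta\in\cC^{inv}_{J,K}$ a.s., then the law of $\eta$ is $T$-invariant if and only if the law of $\cD_{J,K}(\eta)$ is $\theta$-invariant.\\
(c) When the laws in (b) are invariant, $T$ is ergodic for the first if and only if $\theta$ is ergodic for the second.
\end{thm}

\begin{rem}
The explicit descriptions of $\cC^{can}_{J,K}$ in \cite{CS} have further uses there, in the study of i.i.d.\ configurations. We do not reprove those results.
\end{rem}

Section \ref{detsec} contains the whole proof of Theorem \ref{main}, and relies on no outside result. Theorem \ref{prob} is deduced in Section \ref{probsec}.

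\section{Canonical and non-canonical carriers}\label{detsec}

In this section we state three lemmas about carriers, deduce Theorem \ref{main} from them, and then prove them in turn. We begin with a known form of the local rule (cf.\ \cite{CSdb,KMT}). With $s=a+b$, the quantities in \eqref{fdef} are $p=\min\{s,J\}-a$ and $q=\min\{s,K\}-b$, and so
\begin{equation}\label{gform}
(a',b'):=F_{J,K}(a,b)=\left(b-g(s),\:a+g(s)\right),\qquad g(s):=\min\{s,K\}-\min\{s,J\}.
\end{equation}
The following properties can be read off from this formula.

\begin{description}
\item[Conservation and involution] We have $a'+b'=s$, and hence $F_{J,K}(a',b')=(a,b)$.
\item[Duality] Exchanging $J$ and $K$ changes the sign of $g$, and hence $F_{K,J}(b,a)=(b',a')$.
\item[Active pairs] The function $g$ is $1$-Lipschitz on $\Z$. If $(a,b)$ is active, then $g(s-1)=g(s)=g(s+1)$.
\item[Passive pairs] If $(a,b)$ is passive, then the smaller container is complemented:
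\begin{equation}\label{passive}
\begin{array}{lll}
g(s)=s-J,&a'=J-a,&\mbox{if }J<K,\\
g(s)=K-s,&b'=K-b,&\mbox{if }J>K.
\end{array}
\end{equation}
\end{description}

\begin{dfn}
A \emph{solution} of BBS($J$,$K$) is a sequence $X=(\eta^t,W^t)_{t\in\Z}$ in which each $W^t$ is a carrier, canonical or not, taking $\eta^t$ to $\eta^{t+1}$. The \emph{vertex} $(n,t)$ lies in column $n$ and row $t$, and is passive or active according as its input $v^t_n:=(\eta^t_n,W^t_{n-1})$ is. The solution is \emph{regular} if, in every row, the active vertices are unbounded in both directions.
\end{dfn}

Besides translations, solutions have two symmetries. If $Y$ takes $\eta$ to $\eta'$, then, by the involution property, $\overline{Y}:=(Y_{-n})_{n\in\Z}$ takes $R\eta'$ to $R\eta$, and $\overline{Y}$ is active at $n$ exactly when $Y$ is active at $1-n$. Thus $X$ is regular if and only if all the $W^t$ and $\overline{W^t}$ are canonical. In this case its \emph{half-turn} $(R\eta^{-t},\overline{W^{-1-t}})_{t\in\Z}$, whose vertex $(n,t)$ has the type of the vertex $(1-n,-1-t)$ of $X$, is also a regular solution.

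The second symmetry is the \emph{transpose} $\hat{X}=(\hat{\eta}^n,\hat{W}^n)_{n\in\Z}$, given by
\begin{equation}\label{transpose}
\hat{\eta}^n_t:=W^{t-1}_n,\qquad\hat{W}^n_t:=\eta^t_{n+1}.
\end{equation}
Its input at site $t$ of row $n$ is $v^{t-1}_{n+1}$ with the coordinates exchanged. So, by the duality property, $\hat{X}$ is a solution of BBS($K$,$J$), and its row $n$ is column $n+1$ of $X$. Transposing twice returns $X$.

\begin{lmm}\label{unique}
Let $W$ and $Y$ be carriers for $\eta$, with $W$ canonical. Then $W=Y$ if $K<\infty$, and $W\leq Y$ if $K=\infty$. In particular, $\eta$ has at most one canonical carrier.
\end{lmm}

\begin{lmm}\label{onestep}
If a non-canonical carrier takes $\eta$ to $\eta'$, then $\eta'\notin\cC^{can}_{J,K}$.
\end{lmm}

Call a site $n$ \emph{new} in row $t$ of a solution if there is no $m<n$ with $n-m$ even and $v^t_m=v^t_n$. By translation, the next lemma applies with any row in place of row $0$.

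\begin{lmm}\label{quadrant}
Consider a solution in which $W^0$ is not canonical.\\
(a) If $J<\infty$, then the new sites of row $0$ are bounded below.\\
(b) If no $n\leq N$ is new in row $0$, then every vertex $(n,t)$ with $n\leq N$ and $t\geq0$ is passive.
\end{lmm}

The first two lemmas identify the evolutions that appear in Theorem \ref{main}. The way Lemma \ref{onestep} is used here follows \cite[Proposition 2.5]{CS}.

\begin{prp}\label{regular}
A configuration $\eta$ lies in $\cC^{inv}_{J,K}$ if and only if there is a regular solution with $\eta^0=\eta$. This solution is then unique, and equals $(T^t\eta,T^tW)_{t\in\Z}$.
\end{prp}
\begin{proof}
In a regular solution, $W^t$ is the canonical carrier of $\eta^t$, and $\overline{W^{t-1}}$ is that of $R\eta^t$. Hence $\eta^t\in\cC^{rev}_{J,K}$, $T\eta^t=\eta^{t+1}$ and $RTR\eta^t=\eta^{t-1}$ for all $t$. This proves the `if' part and the last assertion.

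Conversely, let $\eta\in\cC^{inv}_{J,K}$ and $\eta^t:=T^t\eta$. Choose $W^t$ to be the canonical carrier of $\eta^t$ if $t\geq0$, and so that $\overline{W^t}$ is the canonical carrier of $R\eta^{t+1}$ if $t<0$. In either case $W^t$ takes $\eta^t$ to $\eta^{t+1}$, and $\overline{W^t}$ takes $R\eta^{t+1}$ to $R\eta^t$. Since $\eta^{t+1},R\eta^t\in\cC^{can}_{J,K}$, both carriers are canonical by Lemma \ref{onestep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $X$ be the regular solution with $\eta^0=\eta$. We claim that $\hat{X}$ is regular. If $J=K$, then every vertex is active. Otherwise $K<\infty$, that is, $\hat{X}$ has finite box capacity. Suppose that column $m$ of $X$ is passive at all sufficiently negative times. Lemma \ref{quadrant}, applied to the corresponding row of $\hat{X}$, gives an $N$ such that the vertices $(n,t)$ of $X$ with $n\geq m$ and $t\leq N$ are all passive. This is impossible, as row $N$ of $X$ has active vertices arbitrarily far to the right. So each column has active vertices at arbitrarily negative times and, by the same argument for the half-turn of $X$, at arbitrarily positive times. This proves the claim.

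By Proposition \ref{regular}, $\hat{\eta}^0\in\cC^{inv}_{K,J}$, and $\hat{W}^n$ is the canonical carrier of $\hat{\eta}^n$. These statements are preserved by $\theta$. Since $\theta\hat{\eta}^n=((T^tW)_n)_{t\in\Z}$ and $\theta\hat{W}^n=((T^{t+1}\eta)_{n+1})_{t\in\Z}$, part (a) follows.

(b) For any $J,K$, let $\cG_{J,K}$ be the set of $\eta\in\cC^{inv}_{J,K}$ whose regular solution has a regular transpose. Transposition is an involution, and $\hat{\eta}^0=\theta^{-1}\cD_{J,K}(\eta)$. Hence, by Proposition \ref{regular}, the maps
\[\theta^{-1}\circ\cD_{J,K}:\cG_{J,K}\to\cG_{K,J},\qquad\theta^{-1}\circ\cD_{K,J}:\cG_{K,J}\to\cG_{J,K}\]
are inverse to each other. As $\theta\cG_{K,J}=\cG_{K,J}$, it follows that $\cD_{J,K}:\cG_{J,K}\to\cG_{K,J}$ is a bijection with inverse $\theta^{-1}\circ\cD_{K,J}\circ\theta^{-1}$. By the claim in (a), $\cG_{J,K}=\cC^{inv}_{J,K}$ unless $J<K=\infty$, and in that case $\cG_{J,K}=\cD_{K,J}(\cG_{K,J})=\cD_{K,J}(\cC^{inv}_{K,J})$. Thus $\cG_{J,K}=\tilde{\cC}^{inv}_{J,K}$ always.
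\end{proof}

\subsection{Uniqueness of the canonical carrier}

We compare two carriers for the same configuration.

\begin{proof}[Proof of Lemma \ref{unique}]
By \eqref{gform},
\begin{equation}\label{diff}
W_n-Y_n=g(\eta_n+W_{n-1})-g(\eta_n+Y_{n-1}).
\end{equation}
Hence $d_n:=|W_n-Y_n|$ is non-increasing, and $d_n\leq\max\{d_{n-1}-1,0\}$ whenever $W$ is active at $n$. Every site has infinitely many active sites to its left. If $K<\infty$, then $d\leq K$, and so $d\equiv0$.

If $K=\infty$, then $g(s)=s-\min\{s,J\}$ is non-negative and non-decreasing, and it vanishes for active pairs. So \eqref{diff} shows that $W_n\leq Y_n$ at every active site of $W$, and that this inequality passes from each site to the next.
\end{proof}

\subsection{Non-canonical carriers over one time step}

Suppose that $Y$ takes $\eta$ to $\eta'$ and $Y'$ takes $\eta'$ to $\eta''$. By conservation,
\begin{equation}\label{mass}
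(Y_n+Y'_n)-(Y_{n-1}+Y'_{n-1})=\eta_n-\eta''_n.
\end{equation}

\begin{proof}[Proof of Lemma \ref{onestep}]
Let $Y$ take $\eta$ to $\eta'$ and be passive at all $n\leq N$. In particular, $J\neq K$.

Suppose $K<\infty$, and let $(a,b)$ be passive. In the notation of \eqref{gform}, the pair $(a',K-b)$ has sum $r=K-g(s)$. By \eqref{passive}, $r=J+K-s$ if $J<K$, and $r=s$ if $J>K$. In both cases the pair is passive and $g(r)=K-s$, so the second coordinate of $F_{J,K}(a',K-b)$ is $a'+K-s=K-b'$. Therefore $(K-Y_n)_{n\leq N}$, continued to the right by the recursion \eqref{carrier}, is a non-canonical carrier for $\eta'$. By Lemma \ref{unique}, $\eta'$ has no canonical carrier.

Suppose $K=\infty$, and let $Y'$ be any carrier for $\eta'$, taking it to $\eta''$. For $n\leq N$ we have $\eta_n=J-\eta'_n$ by \eqref{passive}, and $\eta''_n=\min\{Y'_{n-1},J-\eta'_n\}$ by \eqref{fdef}. So the right-hand side of \eqref{mass} equals $\max\{J-\eta'_n-Y'_{n-1},0\}$, which is at least $1$ when $Y'$ is active at $n$. As $Y+Y'\geq0$, the carrier $Y'$ has at most $Y_N+Y'_N$ active sites $n\leq N$, and so is not canonical.
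\end{proof}

\subsection{Non-canonical carriers over all time steps}

Given a solution, put $Z^t:=W^t+W^{t+1}$. If the vertices $(n,t)$ and $(n,t+1)$ are both passive, then
\begin{equation}\label{period}
Z^t_n=Z^t_{n-1}\quad\mbox{if }J<K,\qquad Z^t_n=2K-Z^t_{n-1}\quad\mbox{if }J>K.
\end{equation}
Indeed, by \eqref{passive}, in the first case the box is complemented twice, so that \eqref{mass} vanishes, and in the second case both carriers are complemented.

\begin{proof}[Proof of Lemma \ref{quadrant}]
By Lemma \ref{onestep} and induction, each row $t\geq0$ is passive sufficiently far to the left.

(a) The sequence $W^0$ is bounded on the negative half-line. This is clear if $K<\infty$. If $K=\infty$, it holds because $0\leq W^0\leq Z^0$, and $Z^0$ is constant near $-\infty$ by \eqref{period}. Since $J<\infty$, it follows that $(v^0_n,\,n\bmod2)$ takes finitely many values for $n<0$. Each value is taken by at most one new site.

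(b) Suppose the quadrant contains an active vertex. Let $t\geq0$ be the lowest row in which it does, and let $(n,t)$ be the leftmost active vertex of this row. All vertices $(k,u)$ with $k<n$ and $0\leq u\leq t$ are then passive. As $n\leq N$ is not new in row $0$, there is an $m<n$ with $n-m$ even and $v^0_m=v^0_n$. Applying \eqref{period} at the sites $m,\dots,n-1$, which are even in number, we obtain
\[Z^u_{m-1}=Z^u_{n-1},\qquad0\leq u<t.\]
Now suppose $v^u_m=v^u_n$ for some $0\leq u<t$. The local rule gives $\eta^{u+1}_m=\eta^{u+1}_n$, and the last display gives $W^{u+1}_{m-1}=W^{u+1}_{n-1}$. That is, $v^{u+1}_m=v^{u+1}_n$. By induction $v^t_m=v^t_n$, which is impossible because $(m,t)$ is passive and $(n,t)$ is active.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Duality between invariance and stationarity}\label{probsec}

In this section we prove Theorem \ref{prob}. For measurability, recall the Lusin--Souslin theorem \cite[Corollary 15.2]{K}: an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse. The pairs $(\eta,W)$ with $W$ a canonical carrier for $\eta$ form a Borel set, on which $(\eta,W)\mapsto\eta$ is injective by Lemma \ref{unique}. Hence $\cC^{can}_{J,K}$ and $\eta\mapsto W$ are Borel, and so are $T$, $\cC^{inv}_{J,K}$, $\cD_{J,K}$ and $\tilde{\cC}^{inv}_{J,K}=\cG_{J,K}$. A random sequence is called stationary if its law is $\theta$-invariant. The main step is a new proof of \cite[Lemma 3.1]{CS}.

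\begin{lmm}\label{recurrence}
If $\eta\in\cC^{inv}_{J,K}$ a.s.\ and $\cD_{J,K}(\eta)$ is stationary, then $\eta\in\tilde{\cC}^{inv}_{J,K}$ a.s.
\end{lmm}
\begin{proof}
We may assume $J<K=\infty$. Let $X$ be the regular solution with $\eta^0=\eta$; we must show that $\hat{X}$ is a.s.\ regular. Suppose that $\hat{\eta}^n$ is stationary, as it is for $n=0$. By Poincar\'e recurrence for $\theta^{-2}$, a.s.\ every entry $\hat{\eta}^n_t$ equals $\hat{\eta}^n_u$ for some $u<t$ with $t-u$ even. On this event $\hat{W}^n$ is canonical. For otherwise \eqref{passive} gives $\hat{W}^n_t=J-\hat{W}^n_{t-1}$ for all sufficiently negative $t$, so that none of these sites is new in row $n$ of $\hat{X}$. Lemma \ref{quadrant}(b) then yields a passive quadrant, contradicting the regularity of $X$ as in the proof of Theorem \ref{main}(a).

It follows that $\hat{\eta}^{n+1}=T_{K,J}\hat{\eta}^n$ a.s., and this is stationary because $T_{K,J}$ commutes with $\theta$. By induction, a.s.\ $\hat{W}^n$ is canonical for all $n\geq0$, and then for all $n<0$ by Lemma \ref{onestep}. Thus every column of $X$ has active vertices at arbitrarily negative times. The half-turn of $X$ has the stationary current $(W^{-1-t}_0)_{t\in\Z}$, so the same holds for positive times.
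\end{proof}

\begin{proof}[Proof of Theorem \ref{prob}]
By Proposition \ref{regular}, on $\cC^{inv}_{J,K}$ we have
\begin{equation}\label{conj}
\cD_{J,K}\circ T=\theta\circ\cD_{J,K}.
\end{equation}

(a) If $\eta\in\cC^{rev}_{J,K}$, then $\overline{W}$ takes $RT\eta$ to $R\eta\in\cC^{can}_{J,K}$, and so is canonical by Lemma \ref{onestep}. Hence $T^{-1}T\eta=\eta$. The law of $\eta$ is therefore invariant under $T^{-1}$ as well as $T$, which gives $\eta\in\cC^{inv}_{J,K}$ a.s. By \eqref{conj}, $\cD_{J,K}(\eta)$ is stationary, and Lemma \ref{recurrence} applies.

(b), (c) Under either invariance assumption, $\cD_{J,K}(\eta)$ is stationary, and so $\eta\in\tilde{\cC}^{inv}_{J,K}$ a.s. By Theorem \ref{main}(b) and \eqref{conj}, $\cD_{J,K}$ is a Borel isomorphism from this $T$-invariant set onto $\tilde{\cC}^{inv}_{K,J}$ that conjugates $T$ to $\theta$. Invariance and ergodicity therefore transfer in both directions.
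\end{proof}

\begin{thebibliography}{99}

\bibitem{CKST}
D.~A. Croydon, T.~Kato, M.~Sasada and S.~Tsujimoto, \emph{Dynamics of the box-ball system with random initial conditions via Pitman's transformation}, Mem. Amer. Math. Soc. \textbf{283} (2023), no.~1398.

\bibitem{CS}
D.~A. Croydon and M.~Sasada, \emph{Duality between box-ball systems of finite box and/or carrier capacity}, RIMS K\^oky\^uroku Bessatsu \textbf{B79} (2020), 63--107. Results are numbered as in arXiv:1905.00189.

\bibitem{CSdb}
D.~A. Croydon and M.~Sasada, \emph{Detailed balance and invariant measures for discrete KdV- and Toda-type systems}, arXiv:2007.06203 (2020).

\bibitem{CST}
D.~A. Croydon, M.~Sasada and S.~Tsujimoto, \emph{Bi-infinite solutions for KdV- and Toda-type discrete integrable systems based on path encodings}, arXiv:2011.00690 (2020).

\bibitem{KN}
T.~Kanazawa and Y.~Nakabayashi, \emph{Invariant measures for soliton systems generated by Mealy automata}, arXiv:2607.06942 (2026).

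\bibitem{KMT}
M.~Kanki, J.~Mada and T.~Tokihiro, \emph{Soliton solutions of a generalized discrete KdV equation}, arXiv:1202.4123 (2012).

\bibitem{K}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

\bibitem{L}
R.~M. Loynes, \emph{The stability of a queue with non-independent inter-arrival and service times}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 497--520.

\bibitem{TM}
D.~Takahashi and J.~Matsukidaira, \emph{Box and ball system with a carrier and ultradiscrete modified KdV equation}, J. Phys. A \textbf{30} (1997), L733--L739.

\bibitem{TS}
D.~Takahashi and J.~Satsuma, \emph{A soliton cellular automaton}, J. Phys. Soc. Japan \textbf{59} (1990), 3514--3519.

\end{thebibliography}

\end{document}
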